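\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The sharp order of the square variation\\ of randomly rearranged Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put $N$ uniformly bounded orthonormal functions in a uniformly random order. We prove that, with high probability, the square variation operator of the partial sums has $L^2$ norm $O((\log\log N)^{3/2})$. The best previous bound, due to A.~Lewko and M.~Lewko, was $O((\log N)^{9/22+\epsilon})$. The new bound is sharp: for the trigonometric and Walsh systems the norm has order exactly $(\log\log N)^{3/2}$ with high probability.
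\end{abstract}

\section{Introduction}

For a finite sequence of scalars $z=(z_n)$ let
\[
V(z)=\max_{\pi}\Big(\sum_{Q\in\pi}\Big|\sum_{n\in Q}z_n\Big|^2\Big)^{1/2},
\]
where $\pi$ ranges over families of disjoint intervals of indices. This is a norm, and it dominates every partial sum. For an orthonormal system $\Phi=(\phi_j)_{j=1}^N$ on a probability space $(\Omega,\mu)$ and a permutation $\sigma$ of $[N]=\{1,\dots,N\}$, put
\[
\Lambda(\Phi,\sigma)=\sup_{\|a\|_2\le1}\big\|V\big((a_n\phi_{\sigma(n)})_{n\le N}\big)\big\|_{L^2(\mu)} .
\]
This is the norm of the square variation operator $\mathcal V^2$ of the rearranged system. We write $X\lesssim Y$ if $X$ is at most an absolute constant times $Y$.

\paragraph{Previous results.}
One always has $\Lambda\lesssim\log N$, and $\Lambda\asymp\sqrt{\log N}$ for the trigonometric system in its natural order \cite{LL1,OSTTW}. Suppose now that $|\phi_j|\le A$. Bourgain \cite{Bo} used a random permutation to obtain the bound $O_A(\log\log N)$ for the maximal partial sum operator. This was extended to the $r$-variation, $r>2$, in \cite{LL1}. For the square variation, A.~Lewko and M.~Lewko \cite{LL2} proved that a uniformly random $\sigma$ satisfies
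\begin{equation}\label{old}
\Lambda(\Phi,\sigma)=O_{A,\epsilon,\gamma}\big((\log N)^{9/22+\epsilon}\big)
\end{equation}
with probability $1-O(N^{-\gamma})$. They left open whether probabilistic arguments could reach $\log\log N$.

In the other direction, $\Lambda\ge c_A\sqrt{\log\log N}$ for every bounded system in every order \cite{LL1}. In September 2026, M.~Lewko \cite{Le} constructed $\{\pm1\}$-valued systems whose maximal operator has norm $\gtrsim\log\log N$ in every order. That paper still records \eqref{old} as the known upper bound after rearrangement, and asks whether it can be improved to $O_A(\log\log N)$.

\paragraph{New results.}
We determine the correct order of growth in \eqref{old}.

\begin{theorem}\label{upper}
There is an absolute constant $C_0$ with the following property. Let $\Phi$ be a real or complex orthonormal system of $N\ge8$ functions with $|\phi_j|\le A$, and let $\sigma$ be a uniformly random permutation. For every $t\ge\log N$,
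\[
\PP\big(\Lambda(\Phi,\sigma)>C_0A(\log t)^{3/2}\big)\le e^{-t}.
\]
In particular, $\Lambda(\Phi,\sigma)=O_\gamma(A(\log\log N)^{3/2})$ with probability at least $1-N^{-\gamma}$.
\end{theorem}

\begin{theorem}\label{lower}
Let $\Phi$ be the system $(e^{2\pi\ii jx})_{j=1}^N$ on $[0,1]$, or the first $N$ Walsh--Paley functions. For large $N$, a uniformly random permutation satisfies
\[
\Lambda(\Phi,\sigma)\gtrsim(\log\log N)^{3/2}
\]
with probability at least $1-\exp(-N^{1/5})$.
\end{theorem}

For the best ordering of the worst system bounded by $A$, Theorem~\ref{upper} and \cite{Le} give
\[
\log\log N\ \lesssim\ \sup_\Phi\min_\sigma\Lambda(\Phi,\sigma)\ \lesssim\ A(\log\log N)^{3/2}.
\]
We do not decide whether a specially chosen ordering always attains $\log\log N$. Theorem~\ref{lower} shows that a uniformly random one does not.

\paragraph{Method.}
Consider an interval of positions of length $Ne^{-C(\log\log N)^2}$. Given coefficients on it, we group most of the terms into clusters of size $O(\log N)$ whose sums behave as if they carried independent random signs. A single cluster costs a Rademacher--Menshov factor $\log\log N$. Adding the clusters costs a Gaussian factor $\sqrt{\log\log N}$. The proof of Theorem~\ref{lower} shows that both losses can occur at once. The main new steps are Lemmas~\ref{links} and~\ref{gauss}.

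Several ingredients are borrowed. Decomposition by $\ell^2$ mass is used as in \cite{LL1,LL2}. Our sampling arguments are versions of Maurey's empirical method \cite{Pi}. Lemma~\ref{tails} is an estimate of a familiar type (compare \cite{Ta,RV,KL}). We prove it by multiplicative weights, a device applied to restricted isometries in \cite{BIK}. The products $\prod(1+\ii X)$ in Section~\ref{secgauss} come from the central limit theorem of Salem and Zygmund \cite{SZ}. The idea of finding a small badly ordered system inside a random permutation appears in \cite{Bo,LL2}.

The proof of Theorem~\ref{upper} uses only textbook inequalities. Theorem~\ref{lower} uses known results that are stated in Section~\ref{seclower}.

\section{Two properties of a random permutation}

Split the functions and the coefficients into real and imaginary parts, and divide the functions by $A\ge1$. It then suffices to treat real coefficients and real functions satisfying
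\begin{equation}\label{bessel}
|\phi_j|\le1,\qquad \sum_j|\ip g{\phi_j}|^2\le\|g\|_2^2\quad\text{for all complex }g\in L^2 .
\end{equation}
By duality, $\|\sum a_j\phi_j\|_2\le\|a\|_2$. Until Section~\ref{seclower} we assume only \eqref{bessel}.

Fix a power of two $L=2^\ell$, larger than a suitable absolute constant, with
$\max(t,20\log_2(2N))\le L\lesssim t$. Put
\[
\eps=L^{-100\ell},\qquad \eta=\eps^{15},\qquad \delta=\eta^{26}.
\]
Thus $\log(1/\delta)\asymp\ell^2$. Inequalities that hold for all large $L$, such as $2e^{-2L}\le\eps$, are used without comment.

Write $\varphi_n=\phi_{\sigma(n)}$. We call $n$ a \emph{position} and $\sigma(n)$ its \emph{label}. A nonempty interval $I\subset[N]$ has density $\rho(I)=|I|/N$, and is \emph{short} if $\rho(I)\le\delta$.

\subsection{Test functions}

Let $\mathcal G$ be the set of probability densities $g$ on $\Omega$ with $\|g\|_2^2\le4N$.

\begin{lemma}\label{net}
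For $\lambda\in\{1,\frac12,\frac14,\dots\}$ there is a set $\mathcal G_\lambda\subset\mathcal G$ with at most $\exp(L^2\lambda^{-2})$ elements such that each $g\in\mathcal G$ has some $g^*\in\mathcal G_\lambda$ with
$\|g^*\|_2^2\le2\|g\|_2^2$ and $\max_j|\ip{g-g^*}{\phi_j}|\le2\lambda$.
\end{lemma}

\begin{proof}
Given $g$, start with $g_0=1$. If $\ip{g-g_r}\psi>\lambda$ for some $\psi\in\{\pm\phi_j\}$, take the first such $\psi$ and put $g_{r+1}=g_re^{\lambda\psi}/\int g_re^{\lambda\psi}$. Hoeffding's lemma gives
$\log\int g_re^{\lambda\psi}\le\lambda\ip{g_r}\psi+\lambda^2/2$.
So each step decreases the nonnegative quantity $\int g\log(g/g_r)$ by at least $\lambda^2/2$. Its initial value is at most $\log\|g\|_2^2\le L/2$, by Jensen's inequality.

The process therefore stops within $L\lambda^{-2}$ steps, and has at most $(2N+1)^{L\lambda^{-2}}$ possible outcomes. Partition $\mathcal G$ according to the outcome. From each class choose an element whose squared norm is at most twice the infimum over the class.
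\end{proof}

Call $c\in\mathbb R^N$ \emph{simple} if it has at most $L$ nonzero entries, each of the form $\pm2^{-r}$ with $r\in\{0,\dots,L\}$. There are at most $(2N(L+1)+1)^L\le e^{L^2/2}$ simple vectors. Write $\Phi c=\sum c_j\phi_j$. For each integer $s\ge1$, let $\mathcal F_s$ consist of the following functions.
\begin{itemize}
\item[(F1)] If $s=L\lambda^{-2}$ with $\lambda$ as in Lemma~\ref{net}, the elements of $\mathcal G_\lambda$.
\item[(F2)] All functions $\phi_j\sum_{r=1}^s\pm\phi_{k_r}\phi_{l_r}$.
\item[(F3)] If $s=2kL$ with an integer $k\ge L^3$, all functions
\[
w\prod_{r=1}^k\big(1+\ii\tau\beta_r\,w\,\Phi c_r\big),
\qquad
w=\Big(1+L^{-3}\sum_{r=1}^{L^3}\frac{(\Phi c'_r)^2}{\|c'_r\|_2^2}\Big)^{-1/2}.
\]
Here $c_r,c_r'$ are simple, $0/0=0$, $\beta_r\in\{1,L^3\}$, and $\tau\in L^{-3}\mathbb Z$ with $|\tau|\le L^{-2}$.
\end{itemize}
There are at most $N(2N^2)^s$ functions in (F2) and at most $(2L+1)2^ke^{kL^2}$ in (F3). Hence $|\mathcal F_s|\le3e^{sL}$. These families do not depend on $\sigma$.

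\begin{lemma}\label{lemS}
With probability at least $1-e^{-2L}$ the following holds.
\begin{itemize}
\item[\rm(S)] For every $s\ge1$, every scalar multiple $g$ of an element of $\mathcal F_s$, and every interval $I$, there is $Z\subset I$ with
\[
|Z|\le12sL,\qquad\sum_{n\in I\setminus Z}|\ip g{\varphi_n}|^2\le3\rho(I)\|g\|_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s$, $I$ and $g\ne0$, and normalize $\|g\|_2=1$. Put $\rho=\rho(I)$, $T=4sL$ and $y_j=\min(1,T|\ip g{\phi_j}|^2/\rho)$. We have $\PP(U\subset\sigma(I))\le\rho^{|U|}$ for every $U\subset[N]$. Expanding the product therefore gives
\[
\E\prod_{j\in\sigma(I)}\big(1+(e^{y_j}-1)\big)\le\prod_j(1+2\rho y_j)\le e^{2T}.
\]
So $\sum_{j\in\sigma(I)}y_j\le3T$ with probability at least $1-e^{-T}$. In that case $Z=\{n\in I:y_{\sigma(n)}=1\}$ works. The total failure probability is at most $N^2\sum_s3e^{sL}e^{-4sL}\le e^{-2L}$.
\end{proof}

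\subsection{Links}

For $\omega=(k,l)\in[N]^2$, say that positions $n,n'$ are \emph{$\omega$-linked} if
\[
\Big|\int\varphi_n\varphi_{n'}\phi_k\phi_l\Big|>\eta^8 .
\]
For $T\subset[N]^2$, they are \emph{$T$-linked} if they are $\omega$-linked for some $\omega\in T$.

A \emph{template} is a set $\mathcal T$ of pairs $(I,\omega)$, with $I$ short and $\omega\in[N]^2$, such that each position lies in $I$ for at most $\eta^{-9}$ of the pairs. It defines a graph $\Gamma_{\mathcal T}$ on $[N]$: distinct positions are adjacent if, for some $(I,\omega)\in\mathcal T$, both lie in $I$ and they are $\omega$-linked.

\begin{lemma}\label{lemC}
With probability at least $1-e^{-2L}$ the following holds.
\begin{itemize}
\item[\rm(C)] For every template $\mathcal T$, at most $2L|\mathcal T|$ positions lie in components of $\Gamma_{\mathcal T}$ with more than $L$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
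The empty template is trivial. Fix a template of size $q\ge1$; its existence implies $\delta N\ge1$. Define a nonrandom graph $\Gamma'$ on $[N]^2$ by joining $(n,j)$ to $(n',j')$ if some $(I,(k,l))\in\mathcal T$ has $n,n'\in I$ and $|\int\phi_j\phi_{j'}\phi_k\phi_l|>\eta^8$. By \eqref{bessel} applied to $\phi_j\phi_k\phi_l$, its degrees are at most $\eta^{-9}\cdot\delta N\cdot\eta^{-16}=\eta N$.

Suppose that exactly $r$ positions lie in large components of $\Gamma_{\mathcal T}$. The corresponding points $(n,\sigma(n))$ are the vertices of a forest in $\Gamma'$ with at most $r/L$ trees. There are at most $4^r$ rooted plane forests with $r$ vertices. One with at most $r/L$ trees has at most $N^{2r/L}(\eta N)^r\le(2\eta N)^r$ embeddings in $\Gamma'$. A given set of $r$ points lies in the graph of $\sigma$ with probability at most $(N-r)!/N!\le(e/N)^r$. Our event thus has probability at most $(8e\eta)^r\le e^{-2r}$.

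There are at most $N^{4q}\le e^{qL}$ templates of size $q$. Sum over $r>2qL$ and then over $q$.
\end{proof}

\emph{Until Section~\ref{seclower}, fix a permutation satisfying {\rm(S)} and {\rm(C)}.} We shall show that $\Lambda\lesssim\ell^{3/2}$. All further randomness is auxiliary.

\section{Large values and pair correlations}

\begin{lemma}\label{tails}
If $I$ is an interval and $f=\sum_{n\in I}b_n\varphi_n$ with $\|b\|_2\le1$, then
\[
\int_{|f|>L^2}f^2\le L^4\rho(I).
\]
\end{lemma}

\begin{proof}
Let $\rho=\rho(I)$, and let $g$ be a probability density with $\|g\|_2^2\le4/\rho$. Lemma~\ref{net}, and (S) applied to $g^*$, give
\[
\#\{n\in I:|\ip g{\varphi_n}|>3\lambda\}\le12L^2\lambda^{-2}+24\lambda^{-2}.
\]
All coefficients of $g$ have modulus at most $1$, and those of modulus at most $3\cdot2^{-L}$ have square sum at most $1$. Summing over $\lambda=2^{-r}$, $0\le r\le L$, gives $\sum_{n\in I}|\ip g{\varphi_n}|^2\lesssim L^3$.

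Next let $g\ge0$, $\|g\|_1\le1$ and $\|g\|_2\le\rho^{-1/2}$. Both $g+1-\int g$ and $1$ are densities of the kind just treated, so the same bound holds for $g$. Taking positive and negative parts and using homogeneity, we obtain for all real $g$
\[
\Big(\sum_{n\in I}|\ip g{\varphi_n}|^2\Big)^{1/2}\lesssim L^{3/2}\big(\|g\|_1+\sqrt\rho\,\|g\|_2\big).
\]
Take $g=f\mathbf 1_{|f|>L^2}$, so that $\|g\|_1\le L^{-2}\|g\|_2^2$. Then
\[
\|g\|_2^2=\ip gf\lesssim L^{-1/2}\|g\|_2^2+L^{3/2}\sqrt\rho\,\|g\|_2 .
\]
The first term can be absorbed, so $\|g\|_2^2\lesssim L^3\rho$.
\end{proof}

The next lemma says that in a short interval a few kinds of links account for almost all pair correlations, for all weights $u$ at once.

\begin{lemma}\label{links}
Let $U$ be a subset of a short interval. There is $T\subset[N]^2$ with $|T|\le\eta^{-8}$ such that, for all complex $u\in L^2$,
\[
\sum_{\substack{(n,n')\in U^2\\ \text{not $T$-linked}}}|\ip u{\varphi_n\varphi_{n'}}|^2\le\eta^{1/5}|U|\,\|u\|_2^2 .
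\]
\end{lemma}

\begin{proof}
Let $M=|U|\ge1$. For $\omega=(n,n')\in U^2$ put $\psi_\omega=\varphi_n\varphi_{n'}$. It suffices to work in real $L^2$.

\emph{Step 1: an operator with few large eigenvalues.}
The positive operator $Ru=M^{-1}\sum_{\omega\in U^2}\ip u{\psi_\omega}\psi_\omega$ has kernel $\kappa^2$, where
\[
\kappa(x,y)=M^{-1/2}\sum_{n\in U}\varphi_n(x)\varphi_n(y).
\]
For fixed $x$ the coefficients of $\kappa(x,\cdot)$ have norm at most $1$. Thus $\int\kappa(x,y)^2\,d\mu(y)\le1$, and $\|R\|\le1$ by Schur's test.

Write $R=R_1+R_2$, where $R_1$ has kernel $\kappa^2\mathbf 1_{|\kappa|\le L^2}$. The squared Hilbert--Schmidt norm of $R_1$ is at most $L^4$. Lemma~\ref{tails} and Schur's test give $\|R_2\|\le L^4\delta\le\eta/2$. Let $P$ be the spectral projection of $R$ for eigenvalues greater than $\eta$. Each corresponding unit eigenvector $u$ has $\|R_1u\|_2\ge\eta/2$. Hence
\begin{equation}\label{rank}
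\operatorname{rank}P\le4L^4\eta^{-2}\le\eta^{-3},\qquad R\le\eta\,\mathrm{Id}+P,\qquad
\sum_{\omega\in U^2}\|P\psi_\omega\|_2^2=M\operatorname{tr}(PR)\le M\eta^{-3}.
\end{equation}

\emph{Step 2: choice of $T$.}
Let $H=\{\omega\in U^2:\|P\psi_\omega\|_2>\eta^2\}$. Choose a maximal $H_0\subset H$ such that $|\ip{\psi_\omega}{\psi_{\omega'}}|\le\eta^8$ for distinct $\omega,\omega'\in H_0$. The Gram matrix of these functions has norm at most $1+|H_0|\eta^8$. Therefore
\[
|H_0|\eta^4\le\sum_{\omega\in H_0}\|P\psi_\omega\|_2^2\le\eta^{-3}(1+|H_0|\eta^8),
\]
and so $|H_0|\le2\eta^{-7}$. Let $T=\{(\sigma(n),\sigma(n')):(n,n')\in H_0\}$. Pairs in $H\setminus H_0$ are $T$-linked by maximality. Pairs in $H_0$ are $T$-linked because $\|\psi_\omega\|_2^2>\eta^4$. It remains to bound the sum over $\omega\notin H$.

\emph{Step 3: the remaining pairs.}
Let $\|u\|_2=1$ and $c_\omega=\ip{Pu}{\psi_\omega}$. Then $|c_\omega|\le\eta^2$ for $\omega\notin H$. Fix $0<\lambda\le\eta^2$ and put
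\[
B=\{\omega\in U^2:\lambda<|c_\omega|\le2\lambda\},\qquad\gamma=\lambda^2|B|/M.
\]
We claim that
\begin{equation}\label{gamma}
\gamma\le3(\eta L)^{1/4}.
\end{equation}
Assume $B\ne\emptyset$, and let $v=(\lambda/M)\sum_{\omega\in B}\operatorname{sgn}(c_\omega)\psi_\omega$. From $\|R\|\le1$ and Cauchy--Schwarz we get $\gamma\le1$ and $\|v\|_2\le\sqrt\gamma\le1$. Also $\|v\|_2\ge\ip v{Pu}\ge\gamma$.

Let $s=\lceil\eta\lambda^{-2}\rceil$, so that $\eta\le s\lambda^2\le2\eta$. Draw $\omega_1,\dots,\omega_s$ independently and uniformly from $B$, and put
\[
v'=\frac\gamma{\lambda s}\sum_{r=1}^s\operatorname{sgn}(c_{\omega_r})\psi_{\omega_r}.
\]
Then $\E v'=v$ and $\E\|v'\|_2^2\le1+\gamma^2/(s\lambda^2)\le2/\eta$. By \eqref{rank},
\[
\E\ip{R\psi_{\omega_1}}{\psi_{\omega_1}}\le\eta+\frac{M\eta^{-3}}{|B|}=\eta+\frac{\lambda^2\eta^{-3}}\gamma\le\eta+\frac\eta\gamma .
\]
Consequently $\E\ip{Rv'}{v'}\le1+\frac{\gamma^2}{s\lambda^2}(\eta+\eta/\gamma)\le3$.

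For every outcome and every $n\in U$, the function $v'\varphi_n$ is a multiple of a function in (F2). Applying (S) for each $n$ gives $Z\subset U^2$ with
\[
|Z|\le12sLM,\qquad\sum_{\omega\in U^2\setminus Z}|\ip{v'}{\psi_\omega}|^2\le3\delta M\|v'\|_2^2 .
\]
The sum over all of $U^2$ equals $M\ip{Rv'}{v'}$. Cauchy--Schwarz on $B\setminus Z$ and on $Z$ yields
\[
\ip{v'}v\le\frac\lambda M\sum_{\omega\in B}|\ip{v'}{\psi_\omega}|
\le\sqrt{3\delta}\,\|v'\|_2+\sqrt{24\eta L}\,\ip{Rv'}{v'}^{1/2}.
\]
Taking expectations gives $\gamma^2\le\|v\|_2^2\le\sqrt{6\delta/\eta}+\sqrt{72\eta L}\le9\sqrt{\eta L}$. This proves \eqref{gamma}.

Use \eqref{gamma} for $\lambda=2^{-r}\eta^2$, $1\le r\le L$. The pairs with $|c_\omega|\le2^{-L}\eta^2$ contribute at most $\eta^4$ to $M^{-1}\sum c_\omega^2$. Also $M^{-1}\sum_\omega|\ip{u-Pu}{\psi_\omega}|^2\le\eta$. Altogether,
\[
\frac1M\sum_{\omega\notin H}|\ip u{\psi_\omega}|^2\le2\eta+2\eta^4+24L(\eta L)^{1/4}\le\eta^{1/5}.\qedhere
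\]
\end{proof}

\section{A Gaussian bound for sums of clusters}\label{secgauss}

\begin{lemma}\label{gauss}
Let $U$ be a subset of a short interval. Let $b\in\mathbb R^U$ satisfy $\|b\|_2\le1$, $\|b\|_\infty\le\eps$ and $|b_n|\in\{1,2^{-1},\dots,2^{-L}\}$. Let $\mathcal C$ be a partition of $U$ into sets of size at most $L$, called clusters. Suppose that for all complex $u\in L^2$,
\begin{equation}\label{sep}
\sum_{\substack{(n,n')\in U^2\\ \text{in different clusters}}}\min(b_n^2,b_{n'}^2)\,|\ip u{\varphi_n\varphi_{n'}}|^2\le\eps^2\|u\|_2^2 .
\end{equation}
Put $f_C=\sum_{n\in C}b_n\varphi_n$, $f=\sum_{C\in\mathcal C}f_C$ and $v=\sum_{C\in\mathcal C}f_C^2$. Then
\[
\int\big(f^2-1000\,\ell\,(1+v)\big)_+\le L^{-15}.
\]
\end{lemma}

\begin{proof}
Let $m_C=\sum_{n\in C}b_n^2$. Then $f_C^2\le Lm_C$, $v\le L$ and $|f_C|\le L\eps$.

\emph{Step 1: a normalizing weight.}
Consider the random function that equals $f_C^2/m_C$ with probability $m_C$, and equals $0$ with the remaining probability. It has mean $v$ and values in $[0,L]$. Let $v'$ be the average of $L^3$ independent copies. By Hoeffding's inequality, $\PP(|v'(x)-v(x)|>1)\le2e^{-2L}\le\eps$ for each $x$. Fix an outcome for which $\Omega_0=\{|v'-v|\le1\}$ has measure at least $1-\eps$. Put $w=(1+v')^{-1/2}$. Then $0<w\le1$, and
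\begin{equation}\label{weight}
w^2v\le1,\qquad w^{-2}\le2+v\qquad\text{on }\Omega_0 .
\end{equation}

\emph{Step 2: removing one cluster.}
Let $\theta=L^{-3}$, and fix $\tau\in L^{-3}\mathbb Z$ with $|\tau|\le L^{-2}$. Put $X_C=\tau wf_C$, so that $\sum_CX_C^2\le\theta$ and $|X_C|\le\eps$. For $\mathcal A\subset\mathcal C$ let
\[
\Pi_{\mathcal A}=\prod_{C\in\mathcal A}(1+\ii X_C).
\]
Then $|\Pi_{\mathcal A}|\le e^{\theta/2}\le2$. We claim that if $M=|\mathcal A|\ge L^6$, then some $C\in\mathcal A$ satisfies
\begin{equation}\label{remove}
|z_C|\le12\eps/M,\qquad\text{where }z_C=\int X_C\,\Pi_{\mathcal A\setminus\{C\}} .
\end{equation}

Call $C\in\mathcal A$ heavy if $m_C>1/(\theta M)$, and light otherwise. At most $\theta M$ clusters are heavy. Put $\theta_C=1$ for heavy clusters and $\theta_C=\theta$ for light ones. Take independent $\xi_C\in\{0,1\}$ with means $\theta_C$, and let
\[
G=\prod_{C\in\mathcal A}(1+\ii\xi_CX_C/\theta_C).
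\]
Pointwise, $\E|G|^2=\prod(1+X_C^2/\theta_C)\le e$. Write $G_C$ and $G_{C,C'}$ for this product with the indicated factors omitted. For light $C$ let $y_C=\int X_CG_C$, so that $\E y_C=z_C$.

For light $C'\ne C$, the variable $y_C$ is affine in $\xi_{C'}$ with slope $\ii\theta^{-1}\int X_CX_{C'}G_{C,C'}$. The function $G_{C,C'}$ is independent of $(\xi_C,\xi_{C'})$. It equals $G$ when both of these vanish, which has probability $(1-\theta)^2\ge\frac12$. The Efron--Stein inequality therefore gives
\[
\E|y_C-z_C|^2\le\frac1\theta\sum_{C'}\E\Big|\int X_CX_{C'}G_{C,C'}\Big|^2
\le\frac2\theta\sum_{C'}\E\Big|\int X_CX_{C'}G\Big|^2,
\]
where the sums run over light $C'\ne C$. For such a pair, Cauchy--Schwarz and $\tau^4L^2\le\theta^2$ give
\begin{align*}
\Big|\int X_CX_{C'}G\Big|^2
&\le\tau^4L^2\sum_{n\in C,\,n'\in C'}b_n^2b_{n'}^2|\ip{w^2G}{\varphi_n\varphi_{n'}}|^2\\
&\le\frac\theta M\sum_{n\in C,\,n'\in C'}\min(b_n^2,b_{n'}^2)|\ip{w^2G}{\varphi_n\varphi_{n'}}|^2 .
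\end{align*}
By \eqref{sep} with $u=w^2G$, we get $\E\sum_{C\text{ light}}|y_C-z_C|^2\le6\eps^2/M$. Three applications of Markov's inequality now give an outcome with
\[
\sum_C\xi_C\le8\theta M,\qquad\|G\|_2^2\le12,\qquad\sum_{C\text{ light}}|y_C-z_C|^2\le24\eps^2/M .
\]

The function $wG$ has the form (F3) with $k=\lceil8\theta M\rceil$, after padding with zero vectors. Here $L^3\le k\le9\theta M$. By (S) there is a set $Z$ of at most $24kL^2\le216M/L\le M/4$ positions such that
\[
\sum_{n\in U\setminus Z}|\ip{wG}{\varphi_n}|^2\le36\delta .
\]
Let $\mathcal A'$ consist of the clusters in $\mathcal A$ that have $\xi_C=0$ and do not meet $Z$. They are all light, and $|\mathcal A'|\ge M/2$. For $C\in\mathcal A'$ we have $G_C=G$, so $y_C=\tau\sum_{n\in C}b_n\ip{wG}{\varphi_n}$. By Cauchy--Schwarz,
\[
\sum_{C\in\mathcal A'}|z_C|\le\sum_{C\in\mathcal A'}|y_C|+\sum_{C\in\mathcal A'}|y_C-z_C|\le6\sqrt\delta+\sqrt{24}\,\eps\le6\eps .
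\]
This proves \eqref{remove}.

\emph{Step 3: the characteristic function.}
Removing $C$ from $\mathcal A$ changes $\int\Pi_{\mathcal A}$ by $|z_C|$ in absolute value. Start from $\mathcal C$ and remove clusters one at a time. Use \eqref{remove} while at least $L^6$ remain, and then use the trivial bound $|z_C|\le2\eps$. This gives
\[
\Big|\int\Pi_{\mathcal C}-1\Big|\le12\eps(1+\log N)+2L^6\eps\le3L^6\eps .
\]
Since $\log(1+\ii X)=\ii X+X^2/2+O(|X|^3)$ and $\sum|X_C|^3\le\eps$, we have uniformly on $\Omega$
\[
\Pi_{\mathcal C}=\exp(\ii\tau wf+\tau^2w^2v/2)+O(\eps).
\]
Let $x$ have law $\mu$, let $g$ be an independent standard Gaussian variable, and put
\[
Y=w(x)f(x)+g\sqrt{(1-w(x)^2v(x))_+}.
\]
Integrate first in $g$, and use \eqref{weight} and $\mu(\Omega\setminus\Omega_0)\le\eps$. We find
\begin{equation}\label{char}
|\E e^{\ii\tau Y}-\E e^{\ii\tau g}|\le L^7\eps\qquad(\tau\in L^{-3}\mathbb Z,\ |\tau|\le L^{-2}).
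\end{equation}

\emph{Step 4: the tail.}
Let $h=L^{-3}$ and $p=20\ell\le L$. The function $\sin^p(hy)$ is nonnegative. It is a combination of the functions $e^{\ii jhy}$, $|j|\le p$, whose coefficients have absolute sum $1$. Since $L^7\eps\le h^p$, \eqref{char} gives
\[
\E\sin^p(hY)\le\E(hg)^p+h^p\le2(h\sqrt p)^p .
\]
Let $\Omega_1=\{5\sqrt p\le|wf|\le L^2\}$. If $x\in\Omega_1$ and $|g|\le1$, then $4\sqrt p\le|Y|\le1/h$, so $|\sin(hY)|\ge2h\sqrt p$. As $\PP(|g|\le1)\ge\frac12$, it follows that $\mu(\Omega_1)\le4\cdot2^{-p}=4L^{-20}$.

At points of $\Omega_0\setminus\Omega_1$ where $|f|\le L^2$, we have $f^2\le25p(2+v)\le1000\ell(1+v)$. By Lemma~\ref{tails}, the integral of $f^2$ over all other points is at most $L^4(4L^{-20}+\eps)+L^4\delta\le L^{-15}$.
\end{proof}

\section{Reduction to a small family of intervals}\label{secred}

We shall use the variational Rademacher--Menshov inequality of \cite{LL1} in the following form. Write $F_U=\sum_{j\in U}F_j$ and $m(U)=\sum_{j\in U}m_j$. If $\|F_U\|_2^2\le m(U)$ for all $U\subset[k]$, then
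\begin{equation}\label{RM}
\|V(F_1,\dots,F_k)\|_2^2\lesssim\log^2(2k)\,m([k]).
\end{equation}
Indeed, each interval is a disjoint union of $O(\log2k)$ dyadic blocks. So $V^2\lesssim\log(2k)\sum_U|F_U|^2$, summed over all dyadic blocks $U$, and each index lies in $O(\log2k)$ of them.

Now suppose that $F_1,\dots,F_k$ are real, that $m_j\ge2^{-L/2}$ and $\sum m_j\le1$, and that for all $U\subset[k]$
\begin{equation}\label{hyp}
\|F_U\|_2^2\le m(U),\qquad\|E_U\|_2^2\le L^{-4}m(U),\qquad\text{where }E_U=|F_U|\mathbf 1_{|F_U|>L^2\sqrt{m(U)}}.
\end{equation}
Place the index $j$ at the point $t_j=m_1+\dots+m_j$, and put $t_0=0$. A \emph{dyadic interval} will mean $(a2^{-r},(a+1)2^{-r}]\subset(0,1]$ with integers $a$ and $0\le r\le L$. For such an interval $D$ put
\[
\bar D=\{j:t_j\in D,\ m_j\le|D|\}.
\]
Every index with $t_j\in D$, except possibly the first, has $(t_{j-1},t_j]\subset D$. So $\bar D$ omits at most one of these indices, and $m(\bar D)\le2|D|$.

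Let $\mathcal J$ be the family of nonempty unions of at most $2L^6$ consecutive dyadic intervals of equal length. Since $(L+1)(2L^6)^2\le L^{14}$,
\begin{equation}\label{overlap}
\sum_{J\in\mathcal J}\mathbf 1_J\le L^{14},\qquad\sum_{J\in\mathcal J}|J|\le L^{14}.
\end{equation}
Each $J\in\mathcal J$ is partitioned by the family $\mathcal D(J)$ of its maximal dyadic subintervals. There are at most two of each length, so $|\mathcal D(J)|\lesssim\ell$. Put $\bar J=\bigcup_{D\in\mathcal D(J)}\bar D$; then $m(\bar J)\le2|J|$. Below, $\mathcal P$ ranges over families of disjoint members of $\mathcal J$.

\begin{lemma}\label{reduce}
Under these assumptions,
\[
\|V(F_1,\dots,F_k)\|_2^2\lesssim\ell+\int\max_{\mathcal P}\sum_{J\in\mathcal P}F_{\bar J}^2 .
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a family of disjoint intervals of indices. To $Q=\{j_1,\dots,j_2\}\in\pi$ associate the real interval $(t_{j_1-1},t_{j_2}]$, of length $m(Q)$. Let $h$ be the power of two with $m(Q)/(2L^6)<h\le m(Q)/L^6$; then $h\ge2^{-L}$. Let $J_Q\in\mathcal J$ be the union of the dyadic intervals of length $h$ contained in this real interval. The $J_Q$ are disjoint. The set $Q$ is the disjoint union of $\bar J_Q$, at most two sets $Q\cap\bar D$ with $D$ dyadic of length $h$, and $O(\ell)$ single indices.

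The single indices contribute $O(\ell\sum_jF_j^2)$ to $\sum_{Q\in\pi}F_Q^2$. This has integral $O(\ell)$.

Distinct points $t_j$ lie in distinct dyadic intervals of length $2^{-L}$. Hence $Q\cap\bar D$ is a disjoint union of $O(L)$ nonempty sets
\[
U(D,D')=\{j\in\bar D:t_j\in D'\},\qquad D'\subset D\text{ dyadic}.
\]
Each has mass at most $2h$, so $|F_{U(D,D')}|\le L^2\sqrt{2h}+E_{U(D,D')}$. Summing over the sets used,
\[
F_{Q\cap\bar D}^2\lesssim L^6h+L\sum_{D'}E_{U(D,D')}^2\le m(Q)+L\sum_{D'}E_{U(D,D')}^2 .
\]
Each pair $(D,D')$ is used by at most one $Q\in\pi$. So these terms contribute at most a constant times $1+L\sum_D\sum_{D'\subset D}E_{U(D,D')}^2$, which does not depend on $\pi$. By \eqref{hyp} its integral is at most $1+L(L+1)^2L^{-4}\lesssim1$.
\end{proof}

\begin{corollary}\label{middle}
Let $I$ be an interval with $\rho(I)\le L^{-8}$, partitioned into consecutive intervals $I_1,\dots,I_k$. If $F_j=\sum_{n\in I_j}a_n\varphi_n$, then
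\[
\|V(F_1,\dots,F_k)\|_2^2\lesssim\ell\log(2k)\sum_{n\in I}a_n^2 .
\]
\end{corollary}

\begin{proof}
Normalize $\sum a_n^2=\frac12$ and put $m_j=\frac1{2k}+\sum_{n\in I_j}a_n^2$. Then \eqref{hyp} follows from \eqref{bessel} and Lemma~\ref{tails}. By Cauchy--Schwarz, $\sum_{J\in\mathcal P}F_{\bar J}^2\lesssim\ell\sum_DF_{\bar D}^2$. Each index belongs to $O(\log2k)$ sets $\bar D$, because $m_j\ge1/(2k)$. Apply Lemma~\ref{reduce}.
\end{proof}

\section{Proof of Theorem~\ref{upper}}

\begin{proposition}\label{short}
If $I$ is short, then $\|V((a_n\varphi_n)_{n\in I})\|_2^2\lesssim\ell^3\sum_{n\in I}a_n^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: rounding.}
Normalize $\sum a_n^2=\frac18$. Let $a_n'$ be the least power of two that is at least $\max(|a_n|,(8N)^{-1/2})$. The vector $a$ is a convex combination of the vectors $(\pm a'_n)$, which have norm at most $1$. So it suffices to prove the bound $O(\ell^3)$ when each $|a_n|$ is a power of two, $a_n^2\ge1/(8N)$, and $\sum a_n^2\le1$. The numbers $a_n^2$ then take at most $L$ values.

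Define the \emph{band} of $n$ to be $\alpha(n)=\eta^r$, where the integer $r\ge0$ satisfies $\eta^{r+1}<a_n^2\le\eta^r$. By the triangle inequality we may keep only the set $S\subset I$ of positions for which $r$ has a given parity. If $n,n'\in S$ have different bands, then
\begin{equation}\label{bands}
\min(a_n^2,a_{n'}^2)\le\eta(a_n^2+a_{n'}^2).
\end{equation}
Use the construction of Section~\ref{secred} with $F_n=a_n\varphi_n$ and $m_n=a_n^2$, $n\in S$. Again \eqref{hyp} follows from \eqref{bessel} and Lemma~\ref{tails}. By Lemma~\ref{reduce}, it remains to prove
\begin{equation}\label{goal}
\int\max_{\mathcal P}\sum_{J\in\mathcal P}F_{\bar J}^2\lesssim\ell^3 .
\end{equation}

\emph{Step 2: relatively large coefficients.}
Put
\[
D^\flat=\{n\in S:t_n\in D,\ \alpha(n)\le\eta^{10}|D|\}\subset\bar D,\qquad
J^\flat=\bigcup_{D\in\mathcal D(J)}D^\flat .
\]
If $n\in\bar D\setminus D^\flat$, then $a_n^2\le|D|<\eta^{-11}a_n^2$. For each $n$ this allows $O(\ell^2)$ intervals $D$. Hence
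\begin{equation}\label{part1}
\int\max_{\mathcal P}\sum_{J\in\mathcal P}F_{\bar J\setminus J^\flat}^2\lesssim\ell\sum_Dm(\bar D\setminus D^\flat)\lesssim\ell^3 .
\end{equation}

\emph{Step 3: one family of clusters for all $J$.}
For $J\in\mathcal J$ there are at most $L$ distinct nonempty sets $\{n\in J^\flat:a_n^2>y\}$, $y>0$. Apply Lemma~\ref{links} to each, and let $T_J$ be the union of the resulting sets. Then $|T_J|\le L\eta^{-8}$.

Extend the definition $t_n=\sum_{n'\in S,\,n'\le n}a_{n'}^2$ to all $n\in I$. The set $I_J=\{n\in I:t_n\in J\}$ is a short interval whenever $T_J\neq\emptyset$. For each band $\alpha$ let
\[
\mathcal T_\alpha=\{(I_J,\omega):J\in\mathcal J,\ |J|\ge\eta^{-10}\alpha,\ \omega\in T_J\}.
\]
By \eqref{overlap}, a position lies in the interval of at most $L^{15}\eta^{-8}\le\eta^{-9}$ of these pairs. So $\mathcal T_\alpha$ is a template. Also by \eqref{overlap}, at most $L^{14}\eta^{10}/\alpha$ intervals $J$ occur, so $|\mathcal T_\alpha|\le L^{15}\eta^2/\alpha$.

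Let $Z$ be the set of $n\in S$ whose component in $\Gamma_{\mathcal T_{\alpha(n)}}$ has more than $L$ vertices. By (C), each band contributes at most $2L^{16}\eta^2$ to $m(Z)$. There are at most $L$ bands, so $m(Z)\le\eta$, and
\begin{equation}\label{part2}
\sum_{J\in\mathcal J}\|F_{J^\flat\cap Z}\|_2^2\le L^{14}m(Z)\le1 .
\end{equation}
Define a partition $\mathcal C$ of $S\setminus Z$ by putting two positions in the same cluster when they have the same band $\alpha$ and lie in the same component of $\Gamma_{\mathcal T_\alpha}$. Each cluster has at most $L$ elements.

\emph{Step 4: the Gaussian bound.}
Fix $J\in\mathcal J$. Choose a power of four $\nu$ with $2|J|\le\nu<8|J|$, and put $b_n=a_n/\sqrt\nu$ for $n\in J^\flat$. Then $\|b\|_2\le1$, and each $|b_n|$ is a power of two in $[2^{-L},\eps]$. We check \eqref{sep} for $U=J^\flat\setminus Z$ with the partition induced by $\mathcal C$.

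By \eqref{bands} and \eqref{bessel}, pairs with different bands contribute at most
\[
2\eta\sum_nb_n^2\sum_{n'}|\ip{u\varphi_n}{\varphi_{n'}}|^2\le2\eta\|u\|_2^2 .
\]
Suppose that $n,n'\in U$ have the same band $\alpha$ and lie in different clusters. Since they belong to $J^\flat$, we have $n,n'\in I_J$ and $|J|\ge\eta^{-10}\alpha$. They are not adjacent in $\Gamma_{\mathcal T_\alpha}$, so they are not $T_J$-linked. With $U_y=\{n\in J^\flat:b_n^2>y\}$ we have $\min(b_n^2,b_{n'}^2)=\int_0^\infty\mathbf 1_{n,n'\in U_y}\,dy$. By the choice of $T_J$, these pairs contribute at most
\[
\eta^{1/5}\|u\|_2^2\int_0^\infty|U_y|\,dy\le\eps^3\|u\|_2^2 .
\]
As $2\eta+\eps^3\le\eps^2$, condition \eqref{sep} holds. Lemma~\ref{gauss} now gives
\begin{equation}\label{point}
F_{J^\flat\setminus Z}^2\le1000\ell\Big(8|J|+\sum_{C\in\mathcal C}F_{C\cap J^\flat}^2\Big)+W_J,
\qquad W_J\ge0,\quad\int W_J\le8L^{-15}|J| .
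\end{equation}

\emph{Step 5: summation.}
Let $C$ be a cluster with band $\alpha$. An element $n\in C$ lies in $J^\flat$ exactly when $t_n$ lies in a dyadic subinterval of $J$ of length $\eta^{-10}\alpha$, which is a power of two. The union of these subintervals is an interval, possibly empty. So $C\cap J^\flat$ consists of consecutive elements of $C$. These sets are disjoint for disjoint $J$, and therefore
\[
\sum_{J\in\mathcal P}F_{C\cap J^\flat}^2\le V((F_n)_{n\in C})^2 .
\]
From \eqref{point}, \eqref{overlap}, \eqref{RM} and $|C|\le L$ we obtain
\[
\int\max_{\mathcal P}\sum_{J\in\mathcal P}F_{J^\flat\setminus Z}^2
\lesssim\ell+\ell\sum_{C\in\mathcal C}\|V((F_n)_{n\in C})\|_2^2
\lesssim\ell+\ell^3\sum_{C\in\mathcal C}m(C)\lesssim\ell^3 .
\]
Together with \eqref{part1} and \eqref{part2}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Suppose that a sequence $z$ is cut into consecutive blocks $I_j$ with sums $s_j$. Every interval consists of a run of whole blocks and at most two pieces of blocks. Hence
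\begin{equation}\label{blocks}
V(z)^2\le3V((s_j)_j)^2+3\sum_jV(z|_{I_j})^2 .
\end{equation}
Cut $[N]$ into $O(L^8)$ intervals, each a singleton or of density at most $L^{-8}$. Cut each of these into $O(1/\delta)$ intervals, each a singleton or short. Singletons satisfy all the required bounds trivially.

Let $\|a\|_2\le1$, apply \eqref{blocks} twice to $(a_n\varphi_n)$, and integrate. The sums over the first intervals contribute $O(\ell^2)$, by \eqref{RM}. The sums over the second intervals contribute $O(\ell\log(1/\delta))=O(\ell^3)$, by Corollary~\ref{middle}. The variation inside the second intervals contributes $O(\ell^3)$, by Proposition~\ref{short}.

Thus $\Lambda\lesssim\ell^{3/2}\lesssim(\log t)^{3/2}$ whenever (S) and (C) hold. By Lemmas~\ref{lemS} and~\ref{lemC}, they hold for both the real and the imaginary part of $\Phi/A$ with probability at least $1-4e^{-2L}\ge1-e^{-t}$.
\end{proof}

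\section{Proof of Theorem~\ref{lower}}\label{seclower}

Write $e(x)=e^{2\pi\ii x}$. We use two known results.

\begin{itemize}
\item[(a)] Karagulyan \cite[Theorem~1.1]{Ka} proved that the Rademacher--Menshov bound is attained by a rearrangement of the trigonometric system. After reversing the order, this reads as follows. For each $K\ge2$ there are an ordering $r_1,\dots,r_K$ of $[K]$ and a unit vector $c\in\mathbb C^K$ such that
\[
S_k(x)=\sum_{j=k}^Kc_je(r_jx)\qquad\text{satisfies}\qquad\big\|\max_k|S_k|\big\|_2\gtrsim\log K .
\]
\item[(b)] For independent standard real Gaussian variables, $V(g_1,\dots,g_B)^2\sim2B\log\log B$ almost surely \cite[Theorem~1]{LL3}. This is a discrete form of a theorem of Taylor \cite{Tay}. By Fatou's lemma, $\E V(g_1,\dots,g_B)^2\gtrsim B\log\log B$ for large $B$. Taking real parts gives the same bound for standard complex Gaussian variables.
\end{itemize}

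Let $K=\lfloor(\log N)^{1/4}\rfloor$ and $B=2^K$. Consider the words of lengths $1,\dots,K$ in the alphabet $[B]$; there are at most $2B^K$. Order them lexicographically, with each word before its extensions. In this order, assign to the words $v$ adjacent intervals $P_v\subset[N]$, each of length $\lfloor N/(2B^K)\rfloor$.

For a word $u$ of length $K$, let $u|j$ be its prefix of length $j$. Say that an integer $q$ with $0\le q<\sqrt N$ \emph{fits} $u$ if
\[
\sigma^{-1}(qK+r_j)\in P_{u|j}\qquad(1\le j\le K).
\]
Fix $u$ and reveal these positions one at a time, for $q=0,1,\dots$. At most $K(\sqrt N+1)=o(N/B^K)$ positions are revealed in all. So each falls in its required interval with conditional probability at least $1/(4B^K)$. Each $q$ therefore fits with conditional probability at least $(4B^K)^{-K}=2^{-2K-K^3}\ge N^{-1/4}$. Hence, with probability at least
\[
1-B^K\exp(-N^{1/4})\ge1-\exp(-N^{1/5}),
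\]
every word $u$ of length $K$ is fitted by some $q(u)$. Fix such a permutation. The $q(u)$ are distinct, since the $P_u$ are disjoint.

Take independent complex Gaussian variables $g_u$, rotation invariant and with $\E|g_u|^2=1$. Give the frequency $q(u)K+r_j$ the coefficient $B^{-K/2}g_uc_j$, and give all other frequencies the coefficient $0$. Let $a$ be this vector, indexed by position. Then $\E\|a\|_2^2=1$.

For a word $v$ of length $k$, let $Q_v$ be the union of the $P_{v'}$ over all words $v'$ with prefix $v$. This is an interval. It contains the position of $q(u)K+r_j$ exactly when $u|k=v$ and $j\ge k$. So the sum of the rearranged series over $Q_v$ is
\[
Y_v(x)=B^{-K/2}S_k(x)\sum_{u:\ u|k=v}g_u\,e(q(u)Kx).
\]
For fixed $x$ and $k$, these are independent complex Gaussian variables with variance $B^{-k}|S_k(x)|^2$. For each of the $B^{k-1}$ words $v$ of length $k-1$ (the empty word if $k=1$), the intervals $Q_{v1},\dots,Q_{vB}$ are adjacent. By (b),
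\[
\E V\big((a_ne(\sigma(n)x))_n\big)^2
\ge\sum_{|v|=k-1}\E V\big(Y_{v1}(x),\dots,Y_{vB}(x)\big)^2
\gtrsim|S_k(x)|^2\log\log B .
\]
The left side does not depend on $k$. Take the maximum over $k$, integrate in $x$, and use (a):
\[
\Lambda(\Phi,\sigma)^2=\Lambda(\Phi,\sigma)^2\,\E\|a\|_2^2\gtrsim(\log K)^2\log\log B\gtrsim(\log\log N)^3 .
\]

For the Walsh--Paley functions $w_0,\dots,w_{N-1}$, let $K$ be the largest power of $64$ not exceeding $(\log N)^{1/4}$. Statement (a) holds for $w_0,\dots,w_{K-1}$ by \cite[Section~4.1]{Le}. Also $w_{qK+r}=w_{qK}w_r$ for $0\le r<K$, and $|w_{qK}|=1$. The same proof applies. \qed

\end{document}
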